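\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{theorem}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
{\theorembodyfont{\rmfamily}
\newtheorem{rmk}[thm]{Remark}
}

\newcommand{\qed}{\hfill \mbox{\raggedright \rule{.07in}{.1in}}}
\newenvironment{proof}{\vspace{1ex}\noindent{\bf Proof}\hspace{0.5em}}{\hfill\qed\vspace{1ex}}
\newenvironment{pfof}[1]{\vspace{1ex}\noindent{\bf Proof of #1}\hspace{0.5em}}{\hfill\qed\vspace{1ex}}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\var}{\operatorname{var}}

\title{A real-variable proof of the first and higher order \\ uniform dual ergodic theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the uniform dual ergodic theorems of Melbourne and Terhesiu for dynamical systems with infinite measure. Positivity and the Poisson equation for the first return map turn the operator renewal equation into a \emph{scalar renewal equation} with a small error. No perturbation theory is involved.

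The \emph{higher order asymptotics} for Pomeau-Manneville maps follow by convolving this equation with binomial coefficients. This step uses neither complex analysis nor a Tauberian theorem, and it lowers the error from $O(n^\epsilon)$ to $O(\log n)$.
\end{abstract}

\section{Introduction and main results}
\label{sec-intro}

Let $f:X\to X$ be a conservative ergodic map preserving an infinite $\sigma$-finite measure $\mu$, and let $L$ be its transfer operator on $L^1(\mu)$. A \emph{uniform dual ergodic theorem} asserts that $a_n^{-1}\sum_{j<n}L^jv\to\int v\,d\mu$ uniformly on some set $Y$, for suitable constants $a_n$. When this holds for $v=1_Y$, one calls $Y$ a \emph{Darling-Kac set}. Such sets are the starting point for the distributional limit theorems of infinite ergodic theory~\cite{Aaronson,TZ06}. Melbourne \& Terhesiu~\cite{MT13} proved uniform dual ergodic theorems to first and to higher order. Here we derive both from one elementary lemma.

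\subsection{Uniform dual ergodicity}

The model examples are the Pomeau-Manneville maps in the form of~\cite{LSV99},
\begin{equation}\label{eq-LSV}
fx=\begin{cases} x(1+2^\alpha x^\alpha), & 0<x\le\frac12,\\ 2x-1, & \frac12<x\le1.\end{cases}
\end{equation}
Their absolutely continuous invariant measure $\mu$ is infinite for $\alpha\ge1$. Uniform dual ergodicity was proved by Thaler~\cite{Thaler95} for Markov interval maps with indifferent fixed points, and by Zweim\"uller~\cite{Z98,Z00} for the non-Markov class of AFN maps. Proofs based on mixing conditions for the return process can be found in~\cite{Aaronson,AZ14}.

Let $f$ be an AFN map, restricted to a basic set so that it is conservative and ergodic, and let $X'$ be $X$ with the indifferent fixed points removed. Every compact subset of $X'$ lies in an \emph{admissible} inducing set $Y$ (see Subsection~\ref{sec-gen}), with first return time $\varphi$. Suppose that for one such set
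\begin{equation}\label{eq-RV}
\mu(y\in Y:\varphi(y)>n)=\ell(n)n^{-\beta},\qquad \text{$\ell$ slowly varying, $\beta\in[0,1]$}.
\end{equation}
For~\eqref{eq-LSV} this holds with $\beta=1/\alpha$. Put
\[
a_n=\frac{n^\beta}{\Gamma(1-\beta)\Gamma(1+\beta)\ell(n)}\quad(\beta<1),\qquad
a_n=\frac{n}{\sum_{j=1}^n\ell(j)/j}\quad(\beta=1).
\]

\begin{thm}[{\cite[Theorem~1.1]{MT13}}]\label{thm-first}
Let $f$ be an AFN map satisfying~\eqref{eq-RV}. Let $v=\xi u$, where $\xi\in L^1(\mu)$ has bounded variation and $u$ is Riemann integrable. Then
$a_n^{-1}\sum_{j=0}^{n-1}L^jv\to\int_Xv\,d\mu$
uniformly on compact subsets of $X'$.
\end{thm}
Theorem~\ref{thm-first} is proved in Subsection~\ref{sec-gen}.

\subsection{Convergence rates}

The following tail condition is the one from which the bounded remainder in~\cite[Theorem~1.3]{MT13} is deduced.

\begin{thm}\label{thm-rate}
Let $f$ be an AFN map and $Y$ an admissible set such that $\mu(\varphi>n)=c/\log n+O(\log^{-2}n)$, $c>0$. If $v$ has bounded variation and is supported in $Y$, then
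$c\sum_{j=0}^{n-1}L^jv=\log n\int_X v\,d\mu+O(1)$ uniformly on $Y$.
\end{thm}
Theorem~\ref{thm-rate} is proved in Subsection~\ref{sec-rem}.

\subsection{Higher order asymptotics}

Consider~\eqref{eq-LSV} with $\beta=1/\alpha\in(0,1)$. Let $h$ be the density of $\mu$ and put $c=\frac14\beta^\beta h(\frac12)$. Let $x_0=1$, and let $x_{n+1}$ be the preimage of $x_n$ under the left branch. Define
\begin{equation}\label{eq-kappaLSV}
\kappa=\lim_{n\to\infty}\Bigl(\mu((x_n,1])-\frac{cn^{1-\beta}}{1-\beta}\Bigr)\quad\text{if $\beta>\tfrac12$},\qquad \kappa=0\quad\text{if $\beta\le\tfrac12$}.
\end{equation}
Write $\gamma_j=(j+1)\beta-j$, let $k$ be the largest integer with $\gamma_k>0$, and set
\begin{equation}\label{eq-C}
A=c\,\Gamma(1-\beta),\qquad C_j=\frac{(-\kappa)^j}{A^{j+1}\,\Gamma(1+\gamma_j)},\quad 0\le j\le k.
\end{equation}

\begin{thm}\label{thm-higher}
Let $f$ be given by~\eqref{eq-LSV} with $\beta\in(0,1)$. Let $v$ be H\"older or of bounded variation, with compact support in $(0,1]$. Then
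\[
\sum_{j=0}^{n-1}L^jv=\bigl(C_0n^\beta+C_1n^{2\beta-1}+\dots+C_kn^{(k+1)\beta-k}\bigr)\int_0^1v\,d\mu+O(\log n),
\]
uniformly on compact subsets of $(0,1]$.
\end{thm}
Theorem~\ref{thm-higher} is proved in Section~\ref{sec-higher}.

\begin{rmk}
This is~\cite[Theorem~1.4]{MT13}, where the error is $O(n^\epsilon)$. Terhesiu~\cite{T16} later expanded the individual iterates $L^nv$. Summing her expansion gives the error $O(\log^2n)$, or $O(\log^3n)$ when $\beta=\frac12$.
\end{rmk}

\begin{rmk}
By~\eqref{eq-C}, the constants $C_1,\dots,C_k$ are all nonzero if $\kappa\ne0$, and all zero otherwise. The statement in~\cite{MT13} calls them nonzero. The proof there produces the same constants (its $c_H$ is $-\kappa/A$) but does not examine whether $\kappa$ vanishes, and we do not prove that $\kappa\neq0$ either. For flows, the same authors later assert only the dichotomy~\cite[Remark~2.3]{MT17}. A rough, nonrigorous evaluation suggests that $\kappa$ changes sign as $\alpha$ runs through $(1,2)$.
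\end{rmk}

The complex Tauberian theorem~\cite[Theorem~1.7]{MT13} plays no role in our argument. It too has a short proof with error $O(\log n)$, given in Subsection~\ref{sec-taub}.

\subsection{Renewal sequences}

Like~\cite{MT13}, we use the operator renewal sequences of Sarig~\cite{Sarig02} and Gou\"ezel~\cite{Gouezel04}, brought to infinite measure in~\cite{MT12}. The method of~\cite{MT13} is to expand the leading eigenvalue of a perturbed transfer operator and then to apply a Tauberian theorem for operators. To first order, this theorem comes from Karamata's polynomial approximation. To higher order, the method needs oscillatory integrals, a kernel from complex Tauberian remainder theory, and contour integration.

We work with the sequences themselves. Lemma~\ref{lem-key} shows that at each point of $Y$ the numbers $L^n1_Y$ nearly satisfy the renewal equation of an independent process. Its two ingredients are classical. The first is the decomposition of $L^n1=1$ according to the first visit to $Y$, of the kind used for Aaronson's asymptotic renewal equation~\cite[Section~3.8]{Aaronson} and in~\cite{TZ06}. The second is the boundedness of dual sums of mean zero observables. For recurrent Markov chains this is the Ornstein-M\'etivier-Brunel theorem, see~\cite{Neveu72,FG79}. The Poisson equation of an induced transfer operator is also used, for other purposes, in~\cite{Thomine21,KW26}. What we add is the resulting scalar equation~\eqref{eq-scalar} and its solution by fractional summation.

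\vspace{1ex}
Section~\ref{sec-frame} contains the hypotheses and Lemma~\ref{lem-key}. Sections~\ref{sec-first} and~\ref{sec-higher} treat first and higher order asymptotics respectively. The tail of the return time for~\eqref{eq-LSV} is computed in Appendix~\ref{app-tail}.

\vspace{-2ex}
\paragraph{Notation}
Both $g_n\ll g'_n$ and $g_n=O(g'_n)$ mean that $|g_n|\le Cg'_n$ for some constant $C$. Uniform estimates are understood outside a null set. For sequences indexed by $n\ge0$, of numbers, functions or operators, $(g*g')_n=\sum_{j=0}^ng_{n-j}g'_j$. The constant sequence $(1,1,\dots)$ is written $\one$.

\section{General framework}
\label{sec-frame}

Let $f$ be conservative and measure preserving, and let $0<\mu(Y)<\infty$. Our conclusions are unaffected by rescaling $\mu$, so we take $\mu(Y)=1$. Let $F=f^\varphi:Y\to Y$ be the first return map, with transfer operator $R$. The positive operators
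\[
T_nv=1_YL^n(1_Yv),\qquad R_nv=R(1_{\{\varphi=n\}}v)
\]
on $L^\infty(Y)$ satisfy $T_0=I$, $0\le T_n1\le 1$, and the renewal equations
\begin{equation}\label{eq-renewal}
T_n=\sum_{j=1}^nT_{n-j}R_j=\sum_{j=1}^nR_jT_{n-j},\qquad n\ge1.
\end{equation}

Let $\cB\subset L^\infty(Y)$ be a Banach space that contains the constants, with $|v|_\infty\le\|v\|$. We use the hypotheses of~\cite{MT13}.
\begin{itemize}
\item[(H1$'$)] The $R_n$ are bounded on $\cB$, and $\sum_n\|R_n\|<\infty$.
\item[(H1)] The $R_n$ are bounded on $\cB$, and $\|R_n\|\ll\mu(\varphi=n)$.
\item[(H2)] $1$ is a simple isolated eigenvalue of $R:\cB\to\cB$.
\end{itemize}
Clearly (H1) implies (H1$'$). Write $Pv=\int_Yv\,d\mu$ and $\cB_0=\ker P$. Since $R1=1$ and $PR=P$, hypothesis (H2) says that $I-R$ has a bounded inverse on $\cB_0$.

\subsection{A scalar renewal equation}

Define
\[
S_n=\sum_{j=0}^nT_j,\qquad Q_n=\sum_{j>n}R_j,\qquad t_n=T_n1,\qquad s_n=S_n1,\qquad q_n=\mu(\varphi>n).
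\]
Note that $PQ_n1=q_n$. Let $\rho_0=0$ and $\rho_n=R_n1-\mu(\varphi=n)\in\cB_0$. These functions measure the departure from independence. Under (H1$'$) we have $\sum_n\|\rho_n\|<\infty$ and $\sum_n\rho_n=R1-1=0$, so
\begin{equation}\label{eq-rho}
\sum_{j\le n}\rho_j=q_n-Q_n1.
\end{equation}

\begin{lemma}\label{lem-key}
Assume (H1$'$) and (H2). There is a constant $K$ such that for all $n\ge0$ and $v\in\cB$,
\begin{gather}
(T*Q)_n1=1, \label{eq-one}\\
|S_nv-s_nPv|_\infty\le K\|v\|, \label{eq-bdd}\\
t*q=\one+S*\rho. \label{eq-scalar}
\end{gather}
\end{lemma}

\begin{proof}
Since $Q_0=R$ and $Q_{j-1}-Q_j=R_j$, equation~\eqref{eq-renewal} gives $(T*Q)_{n-1}-(T*Q)_n=T_n(I-R)$ for $n\ge1$. Summing,
\begin{equation}\label{eq-id}
S_n(I-R)=I-(T*Q)_n.
\end{equation}
Applying this to the function $1$ gives~\eqref{eq-one}. So $(T*Q)_n$ is a positive operator fixing $1$, and hence a contraction of $L^\infty(Y)$. Therefore $|S_n(I-R)w|_\infty\le2|w|_\infty$ for all bounded $w$. By (H2), we can write $v-Pv=(I-R)w$ with $\|w\|\ll\|v\|$, and~\eqref{eq-bdd} follows. Finally, convolve~\eqref{eq-rho} with $T$ and use~\eqref{eq-one} to obtain~\eqref{eq-scalar}.
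\end{proof}

By~\eqref{eq-bdd}, it suffices to find the asymptotics of $s_n$. The same estimate controls the error in~\eqref{eq-scalar}, because
\begin{equation}\label{eq-l1}
|(S*g)_n|_\infty\le K\sum_{j\le n}\|g_j\|\qquad\text{for every sequence $g$ in $\cB_0$.}
\end{equation}

\section{Uniform dual ergodicity with remainders}
\label{sec-first}

\begin{thm}\label{thm-upde}
Assume (H1$'$), (H2) and~\eqref{eq-RV}. Then $a_n^{-1}S_nv\to Pv$ uniformly on $Y$ for all $v\in\cB$.
\end{thm}

\begin{proof}
For $\omega>0$, write $\hat g(\omega)=\sum_ne^{-\omega n}g_n$ and
\[
\lambda(\omega)=(1-e^{-\omega})\hat q(\omega)=\int_Y(1-e^{-\omega\varphi})\,d\mu.
\]
By~\eqref{eq-scalar}, $\lambda(\omega)\hat t(\omega)-1=(1-e^{-\omega})\sum_ne^{-\omega n}S_n\hat\rho(\omega)$. Since $\hat\rho(\omega)\in\cB_0$ and $\sum_n\rho_n=0$, it follows from~\eqref{eq-bdd} that
\begin{equation}\label{eq-Abel}
|\lambda(\omega)\hat t(\omega)-1|_\infty\le K\|\hat\rho(\omega)\|\to0\quad\text{as $\omega\to0$}.
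\end{equation}
By continuity in $\omega$, the inequality holds for all $\omega$ outside a single null set, which we discard.

The scalar Abelian theorem~\cite[Corollary~8.1.7]{BGT} states that under~\eqref{eq-RV}, as $\omega\to0$, we have $\lambda(\omega)\sim\Gamma(1-\beta)\ell(1/\omega)\omega^\beta$ if $\beta<1$, and $\lambda(\omega)\sim\omega\sum_{j\le1/\omega}\ell(j)/j$ if $\beta=1$. Thus
\begin{equation}\label{eq-lambda}
\Gamma(1+\beta)\,a_n\,\lambda(\omega/n)\to\omega^\beta\quad\text{for each $\omega>0$}.
\end{equation}

We conclude as in Feller's proof of Karamata's theorem~\cite[XIII.5]{Feller}. Take any points $y_n\in Y$, and consider the measures $\nu_n=a_n^{-1}\sum_jt_j(y_n)\delta_{j/n}$. By~\eqref{eq-Abel} and~\eqref{eq-lambda}, their Laplace transforms converge to $\Gamma(1+\beta)\omega^{-\beta}$. This is the transform of the measure $\nu$ with $\nu[0,x]=x^\beta$ for $x>0$. By the continuity theorem~\cite[XIII.1, Theorem~2a]{Feller}, $\nu_n[0,x]\to\nu[0,x]$ at every continuity point $x$. Taking $x=1$ gives $s_n(y_n)/a_n\to1$. The points $y_n$ were arbitrary, so $s_n/a_n\to1$ uniformly. Now apply~\eqref{eq-bdd}, noting that $a_n\to\infty$.
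\end{proof}

\subsection{General observables}
\label{sec-gen}

Suppose now that $f$ is ergodic. Let $X_j$ be the set of points whose first visit to $Y$ occurs at time $j\ge0$. For $v\in L^1(X)$, the functions $w_j=L^j(1_{X_j}v)$ are supported in $Y$, and $\sum_jPw_j=\int_Xv\,d\mu$.

\begin{thm}\label{thm-gen}
In the setting of Theorem~\ref{thm-upde}, suppose that $w_j\in\cB$ and $\sum_j\|w_j\|<\infty$. Then $a_n^{-1}\sum_{i<n}L^iv\to\int_Xv\,d\mu$ uniformly on $Y$.
\end{thm}

\begin{proof}
On $Y$ we have $L^iv=\sum_{j\le i}T_{i-j}w_j$. Hence by~\eqref{eq-bdd},
\[
\sum_{i\le n}L^iv=\sum_{j\le n}S_{n-j}w_j=\sum_{j\le n}s_{n-j}Pw_j+O(1).
\]
Here $0\le s_{n-j}\le s_n\ll a_n$, and $s_{n-j}/a_n\to1$ uniformly for each fixed $j$. The result follows by dominated convergence, since $a_{n+1}\sim a_n$.
\end{proof}

For AFN maps we quote the following facts from~\cite{Z98,Z00}; see also~\cite[Section~11.3]{MT12}. Each compact subset of $X'$ lies in a finite union of intervals $Y$, called \emph{admissible}, with these properties.
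\begin{itemize}
\item[(i)] $Y$ is partitioned into countably many intervals $Z$, on each of which $\varphi$ is constant and $f,\dots,f^\varphi$ are continuous and monotone.
\item[(ii)] $F$ is uniformly expanding, $F''/(F')^2$ is bounded, and there are only finitely many images $FZ$.
\item[(iii)] On $Y$, the density $h$ has bounded variation and is bounded away from zero.
\item[(iv)] Hypothesis (H2) holds for $\cB=BV(Y)$.
\end{itemize}
By (ii) and (iii), $\sup_Z|F'|^{-1}+\var_Z|F'|^{-1}\ll\mu(Z)$. Since $R(1_Zv)=1_{FZ}\,h^{-1}\,(hv/|F'|)\circ(F|_Z)^{-1}$, we obtain
\begin{equation}\label{eq-Z}
\|R(1_Zv)\|\ll\mu(Z)\bigl(\sup\nolimits_Z|v|+\var_Zv\bigr)\ll\int_Z|v|\,d\mu+\mu(Z)\var_Zv.
\end{equation}
In particular, (H1) holds.

\begin{pfof}{Theorem~\ref{thm-first}}
First, the choice of $Y$ is immaterial. Let $Y$ and $Y'$ be admissible sets containing a common interval $J$. By~\eqref{eq-bdd} and~\eqref{eq-Abel}, which do not use~\eqref{eq-RV}, we have $\lambda(\omega)\sum_ne^{-\omega n}L^n1_J\to\mu(J)$ on $J$. This holds whether $\lambda$ is formed from $Y$ or from $Y'$, and for any scaling of $\mu$. So the two functions $\lambda$ are asymptotically equal, and~\eqref{eq-lambda} passes from $Y$ to $Y'$. Condition~\eqref{eq-RV} was used only through~\eqref{eq-lambda}. Hence Theorem~\ref{thm-gen} applies on arbitrarily large admissible sets, with the same $a_n$.

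Next, let $v\in L^1(\mu)$ have bounded variation, so that $w_0=1_Yv\in\cB$. Kac's formula $\int_Xg\,d\mu=\int_Y\sum_{i<\varphi}g\circ f^i\,d\mu$ shows that $w_j=R(1_{\{\varphi>j\}}\,v\circ f^{\varphi-j})$ for $j\ge1$. For each $Z$, the intervals $f^iZ\subset X_{\varphi(Z)-i}$, $1\le i<\varphi(Z)$, are disjoint. So by~\eqref{eq-Z},
\[
\sum_{j\ge1}\|w_j\|\ll\sum_Z\sum_{1\le i<\varphi(Z)}\Bigl(\int_Z|v|\circ f^i\,d\mu+\mu(Z)\var_{f^iZ}v\Bigr)\le\int_X|v|\,d\mu+\var v.
\]
Thus Theorem~\ref{thm-gen} applies to $v$.

Finally, let $v=\xi u$. We may assume that $\xi\ge0$. As $\xi\,d\mu$ is finite and absolutely continuous, there are step functions $u^-\le u\le u^+$ with $\int\xi(u^+-u^-)\,d\mu$ as small as we like. The theorem holds for $\xi u^\pm$, and so for $v$ by positivity of $L$.
\end{pfof}

\subsection{Remainders}
\label{sec-rem}

The next estimate is in the spirit of Erickson's bounds for renewal functions~\cite{Erickson73}. It does not require regular variation.

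\begin{prop}\label{prop-sandwich}
Assume (H1) and (H2). There is a constant $C$ such that on $Y$,
\[
\frac{n+1}{q_0+\dots+q_n}-C\le s_n\le\frac1{q_n}+C.
\]
\end{prop}

\begin{proof}
By (H1) and~\eqref{eq-bdd}, $|S_nQ_j1-q_js_n|\le Cq_j$ for all $j$ and $n$. Since $Q_j1$ decreases in $j$, \eqref{eq-one} gives $1\ge S_nQ_n1\ge q_n(s_n-C)$. Summing~\eqref{eq-one} gives $n+1=\sum_{j\le n}S_{n-j}Q_j1\le\sum_{j\le n}S_nQ_j1\le(s_n+C)\sum_{j\le n}q_j$.
\end{proof}

\begin{pfof}{Theorem~\ref{thm-rate}}
Both $q_n$ and $(n+1)^{-1}\sum_{j\le n}q_j$ equal $c/\log n+O(\log^{-2}n)$. So $cs_n=\log n+O(1)$ by Proposition~\ref{prop-sandwich}. Now apply~\eqref{eq-bdd}. (The same proof works for any space $\cB$ satisfying (H1) and (H2).)
\end{pfof}

\section{Higher order asymptotics}
\label{sec-higher}

In this section we assume (H1), (H2) and
\[
q_n=cn^{-\beta}+O(n^{-2\beta}),\qquad c>0,\quad\beta\in(0,1).
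\]
The monotonicity condition imposed in~\cite{MT13} for $\beta\le\frac12$ is not needed. Set
\begin{equation}\label{eq-kappa}
\kappa=\lim_{n\to\infty}\Bigl(\sum_{j=0}^nq_j-\frac{cn^{1-\beta}}{1-\beta}\Bigr)\quad\text{if $\beta>\tfrac12$},\qquad\kappa=0\quad\text{if $\beta\le\tfrac12$},
\end{equation}
and define $\gamma_j$, $k$, $A$ and $C_j$ as in~\eqref{eq-C}. The limit exists because $q_j-cj^{-\beta}$ is summable when $\beta>\frac12$.

\begin{thm}\label{thm-HO}
For $v\in\cB$ and $n\ge2$,
\[
\Bigl|S_nv-\sum_{j=0}^kC_jn^{\gamma_j}Pv\Bigr|_\infty\ll\|v\|\log n.
\]
\end{thm}

\begin{pfof}{Theorem~\ref{thm-higher}}
Take $Y=(x_N,1]$ with $N$ large. This set is admissible, so (H1) and (H2) hold for $BV(Y)$. The map $F$ is also Gibbs-Markov, so they hold for the Lipschitz functions in a symbolic metric; for a suitable metric, these include all H\"older functions of a given exponent~\cite{AD01}, \cite[Section~11]{MT12}. Now combine Theorem~\ref{thm-HO} with Proposition~\ref{prop-tail}, noting that $|T_nv|_\infty\le|v|_\infty$.
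\end{pfof}

To prove Theorem~\ref{thm-HO} we use the Ces\`aro numbers $b^\gamma_n$, defined by $(1-z)^{-\gamma}=\sum_nb^\gamma_nz^n$; see~\cite[III.1]{Zygmund}. They satisfy $b^\gamma*b^{\gamma'}=b^{\gamma+\gamma'}$, with $b^0=(1,0,0,\dots)$ and $b^1=\one$. For $\gamma>0$ they are positive, and
\[
b^\gamma_n=\frac{n^{\gamma-1}}{\Gamma(\gamma)}+O(n^{\gamma-2}).
\]
Define the sequence $\eta$ by
\begin{equation}\label{eq-q}
q=Ab^{1-\beta}+\kappa b^0+\eta.
\end{equation}
Then $\eta_n\ll n^{-2\beta}$. If $\beta>\frac12$, then $\sum_{j\le n}\eta_j=\sum_{j\le n}q_j-Ab_n^{2-\beta}-\kappa\to0$ by~\eqref{eq-kappa}. So in all cases $\sum_{j\le n}\eta_j\ll n^{1-2\beta}\log(n+2)$.

\begin{lemma}\label{lem-conv}
Let $0<\gamma\le\beta$ and $b=b^\gamma$. Then
\[
\sum_{m\le n}\|(\rho*b)_m\|\ll\log(n+2),\qquad (\eta*b)_n\ll q_n\log(n+2).
\]
\end{lemma}

\begin{proof}
Since $b_n/b_{n-1}=(n-1+\gamma)/n$, the sequence $b_n$ decreases and $nb_n$ increases. Hence $0\le b_{n-j}-b_n\le(j/n)b_{n-j}$. For any sequence $g$ in a normed space and any $n\ge1$, it follows that
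\begin{equation}\label{eq-conv}
\|(g*b)_n\|\le b_n\Bigl\|\sum_{j\le n}g_j\Bigr\|+\frac1n\sum_{j\le n}j\|g_j\|\,b_{n-j}.
\end{equation}

Take $g=\rho$. By (H1) and~\eqref{eq-rho}, we have $\|\sum_{j\le n}\rho_j\|\ll n^{-\beta}$ and $\sum_{j\le n}j\|\rho_j\|\ll\sum_{j<n}q_j\ll n^{1-\beta}$. Also $\sum_{j\le n}b_j\ll n^\gamma$. So for $M\ge1$,
\[
\sum_{M\le m<2M}\|(\rho*b)_m\|\ll M\cdot M^{\gamma-1}M^{-\beta}+M^{-1}M^{1-\beta}M^\gamma\ll1.
\]
Summing over $M=1,2,4,\dots$ gives the first estimate.

Take $g=\eta$. Since $j|\eta_j|\ll b_j^{2-2\beta}$, inequality~\eqref{eq-conv} gives
\[
(\eta*b)_n\ll n^{\gamma-1}n^{1-2\beta}\log(n+2)+n^{-1}b_n^{2-2\beta+\gamma}\ll n^{\gamma-2\beta}\log(n+2).
\]
As $n^{\gamma-2\beta}\le n^{-\beta}\ll q_n$, this is the second estimate.
\end{proof}

\begin{pfof}{Theorem~\ref{thm-HO}}
All estimates are uniform on $Y$. By~\eqref{eq-scalar} and~\eqref{eq-l1}, the sequence $t*q$ is bounded. Since $t\ge0$, this implies that for every scalar sequence $g$,
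\begin{equation}\label{eq-max}
(t*g)_n\ll\max_{j\le n}|g_j|/q_j.
\end{equation}
Let $0<\gamma\le\beta$. Substitute~\eqref{eq-q} into~\eqref{eq-scalar} and convolve with $b^\gamma$:
\[
A\,t*b^{\gamma+1-\beta}+\kappa\,t*b^\gamma=b^{1+\gamma}+S*(\rho*b^\gamma)-t*(\eta*b^\gamma).
\]
The last two terms are $O(\log n)$ by Lemma~\ref{lem-conv}, \eqref{eq-l1} and~\eqref{eq-max}. Write $\sigma^j=t*b^{\gamma_j}$ for $-1\le j\le k$. Since $\gamma_j+1-\beta=\gamma_{j-1}$, we have shown that
\[
A\sigma^{j-1}_n=b_n^{1+\gamma_j}-\kappa\sigma^j_n+O(\log n),\qquad j=0,\dots,k.
\]
At one end, $\gamma_{-1}=1$, so $\sigma^{-1}=s$. At the other, $\gamma_{k+1}\le0$ means that $\gamma_k\le1-\beta$, so $b_n^{\gamma_k}\ll q_n$ and $\sigma^k$ is bounded by~\eqref{eq-max}. Eliminating $\sigma^0,\dots,\sigma^{k-1}$ gives
\begin{equation}\label{eq-psi}
s_n=\psi_n+O(\log n),\qquad \psi_n=\sum_{j=0}^k\frac{(-\kappa)^j}{A^{j+1}}\,b_n^{1+\gamma_j}=\sum_{j=0}^kC_jn^{\gamma_j}+O(1).
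\end{equation}
The theorem now follows from~\eqref{eq-bdd}.
\end{pfof}

This completes the proofs of Theorems~\ref{thm-first}, \ref{thm-rate} and~\ref{thm-higher}. The next two subsections recover two further statements from~\cite{MT13}, which were not needed above.

\subsection{The operator norm}

\begin{prop}\label{prop-norm}
Let $\tau_n=\log(n+2)+\max_{m\le n}\|T_m\|$. Then
\[
\Bigl\|S_n-\sum_{j=0}^kC_jn^{\gamma_j}P\Bigr\|\ll\tau_n.
\]
\end{prop}

\begin{proof}
Let $\|v\|\le1$, and put $E_n=S_nv-\psi_nPv$ and $p_n=\psi_n-\psi_{n-1}$, where $E_{-1}=\psi_{-1}=0$. Then $p_n\ll b_n^\beta$ and $\|E_n-E_{n-1}\|\ll\tau_n$. The second form of~\eqref{eq-renewal} gives $(I-R)S_n=I-(Q*T)_n$, just as in~\eqref{eq-id}. Hence
\[
(I-R)E_n=v-(Q*p)_nPv-\sum_{j=0}^nQ_j(E_{n-j}-E_{n-j-1}).
\]
Here $\|(Q*p)_n\|\ll(b^{1-\beta}*b^\beta)_n=1$. Fix $J\ge1$. The terms with $j<J$ contribute $O(J\tau_n)$. The remaining terms, if any, add up to $Q_JE_{n-J}-\sum_{j=J+1}^nR_jE_{n-j}$. Also $|PE_n|\ll\tau_n$ by Theorem~\ref{thm-HO}. So by (H2),
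\[
\|E_n\|\le C\bigl(J\tau_n+q_J\max_{m\le n}\|E_m\|\bigr),
\]
with $C$ independent of $J$. Choose $J$ with $Cq_J\le\frac12$. Since $\tau_n$ increases, $\max_{m\le n}\|E_m\|\le2CJ\tau_n$.
\end{proof}

\begin{rmk}
The operator norm estimate $O(n^\epsilon)$ in~\cite[Theorem~4.1]{MT13} implies that $\|T_n\|=O(n^\epsilon)$, and Proposition~\ref{prop-norm} gives the converse. So we recover that estimate whenever it holds. Its proof in~\cite{MT13} uses $\|T_n\|=O(1)$, in which case our error is $O(\log n)$.

The bound $\|T_n\|=O(1)$ is valid under an aperiodicity condition~\cite[Theorems~2.1 and~2.2]{MT12}, but it does not follow from (H1) and (H2) alone. To see this, let $G$ be the transfer operator of the doubling map, let $v_0(x)=e^x-e+1$, and let $\Omega$ be the open disc with diameter $(-3,\frac34)$. On mean zero Lipschitz functions $G$ has spectral radius at most $\frac12$, and the $G^iv_0$ are linearly independent. So $g\mapsto g(G)v_0$ embeds $H^\infty(\Omega)$ in $L^\infty[0,1]$. Let $\cB$ be the direct sum of this copy of $H^\infty(\Omega)$ and the constants. Let $F$ be the product of the doubling map and a Bernoulli shift whose first symbol is $\varphi$, where $\mu(\varphi=1)>\frac34$. Then $R_n=\mu(\varphi=n)G$ on $\cB$, and $G$ acts on $H^\infty(\Omega)$ as multiplication by the variable. Thus (H1) and (H2) hold. But $-2\in\Omega$, and $1+2\int z^\varphi\,d\mu$ has a zero in $(-1,0)$, so $\limsup\|T_n\|^{1/n}>1$.
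\end{rmk}

\subsection{The complex Tauberian theorem}
\label{sec-taub}

The following proof is Riemann's localisation argument.

\begin{thm}
Let $\Phi(z)=\sum_ju_jz^j$ have bounded coefficients. Suppose that $\Phi(z)=\sum_iA_i(-\log z)^{-\beta_i}+O(1)$ as $z\to1$, $|z|<1$, where the sum is finite and $\beta_i\in(0,1)$. Then
\[
\sum_{j<n}u_j=\sum_i\frac{A_i\,n^{\beta_i}}{\Gamma(1+\beta_i)}+O(\log n).
\]
\end{thm}

\begin{proof}
After subtracting $\sum_iA_i(1-z)^{-\beta_i}$, we may suppose that $\Phi$ is bounded near $1$, and we must show that $\sum_{j\le n}u_j\ll\log n$. Let $\chi$ be a smooth function on the circle, supported in a small arc about $0$, with $\chi(0)=1$ and Fourier coefficients $\chi_m$. Let $D_n(\theta)=\sum_{|j|\le n}e^{ij\theta}$. Since $\sum_m\chi_m=1$, the Fourier coefficients of $\chi D_n$ and $D_n$ differ by at most $2\sum_m|m\chi_m|$ in $\ell^1$. Hence, uniformly for $r<1$ close to $1$,
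\[
\sum_{j\le n}u_jr^j=\frac1{2\pi}\int_{-\pi}^\pi\Phi(re^{i\theta})\chi(\theta)D_n(\theta)\,d\theta+O(1)\ll\int_{-\pi}^\pi|D_n|\,d\theta\ll\log n.
\]
Let $r\to1$.
\end{proof}

\appendix
\section{Tail sequence for (\ref{eq-LSV})}
\label{app-tail}

\begin{prop}\label{prop-tail}
Let $f$ be given by~\eqref{eq-LSV} with $\beta\in(0,1)$, and let $Y=(x_N,1]$, $N\ge1$. Then $\mu(\varphi>n)=cn^{-\beta}+O(n^{-2\beta})$ with $c=\frac14\beta^\beta h(\frac12)$, and the definitions~\eqref{eq-kappaLSV} and~\eqref{eq-kappa} agree.
\end{prop}

\begin{proof}
The numbers $z_n=(2x_n)^{-\alpha}$ tend to infinity and satisfy $z_n=z_{n+1}(1+1/z_{n+1})^{-\alpha}$. So $z_{n+1}-z_n=\alpha+O(1/z_{n+1})$. This gives first $z_n\sim\alpha n$, and then $z_n=\alpha n+O(\log n)$. Hence
\[
x_n=\tfrac12\beta^\beta n^{-\beta}+O(n^{-\beta-1}\log n)=\tfrac12\beta^\beta n^{-\beta}+O(n^{-2\beta}).
\]
For $n\ge1$, we have $\{\varphi>n\}=(\frac12,\frac12+\frac12x_{N+n-1}]$. The density $h$ is Lipschitz on $[\frac12,1]$, see~\cite{Thaler83,LSV99}. So $\mu(\varphi>n)=\frac12h(\frac12)x_{N+n-1}+O(x_n^2)$, which is the required estimate.

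By Kac's formula, $\mu(\varphi>j)=\mu(X_j)$. Therefore $\sum_{j\le n}\mu(\varphi>j)=\mu((x_{N+n},1])$. Since $(N+n)^{1-\beta}-n^{1-\beta}\to0$, the two limits coincide.
\end{proof}

\end{document}
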